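\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate,parskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\qed}{\hfill\ensuremath{\Box}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{K3 surfaces and elliptic curves of rank greater than 21}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For infinitely many real quadratic fields $L$, we prove that there is a non-isotrivial elliptic curve of rank at least 22 over $L(t)$. Over the cubic field of discriminant $-907$ we reach rank 24, starting from an elliptic K3 surface of the maximal Mordell-Weil rank 18. It follows that the bound 21 suggested by the heuristic of Park, Poonen, Voight and Wood fails for some number field of each degree $n\geq 2$, even for curves that do not come from a subfield. The proof combines fields of definition of N\'eron-Severi groups, the Coxeter-Todd lattice and a Shimura curve of genus three.
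\end{abstract}

\section{Introduction}

An elliptic K3 surface in characteristic zero has Mordell-Weil rank at most 18. Shioda asked whether this rank can be attained over $\Q$. The question led to the classification of K3 surfaces with Picard rank 20 over $\Q$ by Elkies \cite{E1} and Sch\"utt \cite{S}. Their discriminants have class number one, and Elkies deduced that the answer is negative.

Behind Shioda's question lies the problem of finding infinitely many elliptic curves of large rank over a given number field. For $\Q$, Elkies found a K3 surface of rank 17. By base change he obtained rank 18 over $\Q(t)$, and infinitely many curves of rank at least 19 over $\Q$ \cite{E1}, \cite{E3}. In the other direction, the heuristic of Park, Poonen, Voight and Wood \cite{PPVW} predicts that only finitely many elliptic curves over $\Q$ have rank greater than 21.

Transferred to other number fields, their model suggests the same bound. They point out that it cannot hold for all fields. One reason is that curves defined over a subfield can acquire large rank in suitable extensions. Another is Shioda's curve of rank 68 over $\C(t)$ (a record recently raised to 76 in \cite{76}), whose points are defined over some number field. These examples involve fields of large degree. To our knowledge, no quadratic or cubic field was known to carry infinitely many elliptic curves of rank greater than 21.

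\begin{Theorem}\label{thm:quad}
There are infinitely many real quadratic fields $L$ such that some non-isotrivial elliptic curve over $L(t)$ has rank at least $22$.
\end{Theorem}

Over a cubic field, we obtain a positive answer to Shioda's question and a larger rank.

\begin{Theorem}\label{thm:cubic}
Let $L$ be the cubic field of discriminant $-907$, generated by a root of $x^3-x^2-7x+12$.
\begin{enumerate}[(i)]
\item There is an elliptic K3 surface of Mordell-Weil rank $18$ over $L(t)$.
\item There is a non-isotrivial elliptic curve of rank at least $24$ over $L(t)$.
\end{enumerate}
\end{Theorem}

By specialisation, the bound 21 fails for all these fields. Our method covers every degree other than one.

\begin{Theorem}\label{thm:all}
For every $n\geq 2$, there is a number field $L$ of degree $n$ with infinitely many elliptic curves $E/L$ of rank at least $22$, such that the invariants $j(E)$ are pairwise distinct and each of them generates $L$ over $\Q$.
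\end{Theorem}

We do not decide the case $L=\Q$ (cf.~Remark~\ref{Rem:Q}). Our proofs show existence and do not produce Weierstrass equations.

The idea is as follows. A rational bisection of an elliptic K3 surface raises the rank by one after a quadratic base change. Different bisections usually require different base changes, so their contributions cannot be added over a rational base. Suppose, however, that the surface has an automorphism which acts on the base with order three. Then every invariant rational bisection is branched over the two fixed points. We construct surfaces of rank 17 and 18 that have five and six independent invariant bisections respectively, all of which split in a single quadratic extension.

Bisections with a common branch point already occur in N\'eron's construction (see \cite{E1}). From Elkies \cite{E1}, \cite{E2}, \cite{E3} we take the use of lattices without roots and of Shimura curves, the description of rational bisections, and the use of odd intersection numbers to find rational points. The Coxeter-Todd lattice was attached to symplectic automorphisms of order three by Garbagnati and Sarti \cite{GS}, and it appears as a Mordell-Weil lattice in \cite{G}. Over $\C$, cyclic base changes were used to produce large ranks by Kuwata \cite{Ku}, by Chahal, Meijer and Top \cite{CMT}, and by Kloosterman \cite{Kl}.

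Section~\ref{s:ell} collects what we need about elliptic K3 surfaces. The lattices are constructed in sections~\ref{s:glue} and \ref{s:ex}, and the base change is carried out in section~\ref{s:bis}. Section~\ref{s:sing} proves Theorem~\ref{thm:cubic}. After a study of the relevant moduli curve in section~\ref{s:shim}, we prove Theorems~\ref{thm:quad} and \ref{thm:all} in the last two sections.

\section{Elliptic K3 surfaces without reducible fibres}
\label{s:ell}

In a lattice we write $(v,w)$ for the bilinear form and call $v^2=(v,v)$ the norm of $v$. A root of a positive-definite lattice is a vector of norm 2. Intersection numbers are written $D\cdot D'$. By $\NS(X)$ we always mean the geometric N\'eron-Severi lattice, and $T(X)$ is the transcendental lattice.

Let $W$ be an even positive-definite lattice without roots. Let $U$ be the hyperbolic plane, with basis $f,o$ such that $f\cdot f=0$, $f\cdot o=1$, $o\cdot o=-2$. Consider a K3 surface $X$ in characteristic zero with
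\begin{equation}\label{eq:NS}
\NS(X)\cong U\oplus W(-1).
\end{equation}
The following facts are standard (see \cite{SS}). After changing (\ref{eq:NS}) by a sign and by reflections, $f$ and $o$ are the classes of the fibre and the zero section of an elliptic fibration over the algebraic closure. All fibres are irreducible, so $3f+o$ is ample. The Mordell-Weil group is torsion-free, and with its height pairing it is $W$. The section corresponding to $v\in W$ has class
\[
s_v=o+\tfrac12 v^2 f+v,\qquad\text{so that}\qquad s_v\cdot s_w=\tfrac12(v-w)^2-2.
\]

\begin{Lemma}\label{Lem:fib}
Assume that $X$ is defined over a number field $L$ whose absolute Galois group acts trivially on $\NS(X)$, and that $W$ has a vector of norm $\equiv 2\bmod 4$. Then the fibration is defined over $L$ with base $\PP^1_L$. All $(-2)$-curves on $X$, in particular all sections, are defined over $L$.
\end{Lemma}

\emph{Proof:} A $(-2)$-curve is the only effective divisor in its class, so it is Galois stable. Since $f$ is invariant, the fibration descends to $L$. Its base is a curve of genus zero, isomorphic to the zero section. If $v^2\equiv 2\bmod 4$, then $s_v$ cuts out a divisor of odd degree on the zero section. Hence the base is $\PP^1_L$. \qed

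For $\tau\in W$ with $\tau^2\equiv 2\bmod 4$, put
\[
D_\tau=2o+\tfrac14(\tau^2+6)f+\tau.
\]
Then $D_\tau\cdot f=2$ and
\begin{equation}\label{eq:DD}
D_\tau\cdot D_{\tau'}=\tfrac12(\tau-\tau')^2-2.
\end{equation}

\begin{Lemma}[Elkies \cite{E3}]\label{Lem:bis}
If $\tau+2W$ contains no vector of norm $6$, then $D_\tau$ is the class of a smooth rational bisection. The sum of its two points on the generic fibre is the section $s_\tau$.
\end{Lemma}

\emph{Proof:} The class $D_\tau$ has square $-2$ and positive degree on the fibre. It is therefore effective by Riemann-Roch. Suppose that $D_\tau=s_v+s_w+kf$ with $k\geq 0$. Taking squares gives $k=0$ and $s_v\cdot s_w=1$. Then $v-w=\tau-2w$ has norm 6, which is excluded. Hence $D_\tau=R+kf$ with an irreducible bisection $R$ and $k\geq 0$. Since $R\cdot R\geq -2$, we find $k=0$ and $R\cdot R=-2$. The last claim holds because $D_\tau-s_\tau-o$ is a multiple of $f$. \qed

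\section{Gluing with the Coxeter-Todd lattice}
\label{s:glue}

Let $K$ be the Coxeter-Todd lattice \cite{CS}. It is even and positive-definite, of rank 12, determinant $3^6$ and minimal norm 4. It has an isometry $\sigma$ with $\sigma^2+\sigma+1=0$. The map $\theta=\sigma-\sigma^2$ multiplies norms by 3, and $\theta K=3K^*$.

Thus $V=K/\theta K$ is a six-dimensional $\F_3$-vector space on which $\sigma$ acts trivially. The form $(x,x')\bmod 3$ is non-degenerate on $V$. Up to scaling it is the discriminant form of $K$. As $12\not\equiv 0\bmod 8$, Milgram's formula shows that $V$ is not hyperbolic. Hence $V$ has determinant $1\in\F_3$.

Now let $M$ be an even positive-definite lattice without roots, of rank $r\in\{5,6\}$, with $\det M\equiv 1\bmod 3$. By the classification of quadratic forms over $\F_3$, there is an injective linear map
\[
\iota: M/3M\to V\qquad\text{with}\qquad (\iota y,\iota y')\equiv-(y,y')\bmod 3.
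\]
We fix such a map and define
\[
W(M)=\{[x,y]\in K\oplus M;\;\; x\bmod\theta K=\iota(y)\},\qquad [x,y]^2=\tfrac13(x^2+y^2).
\]
This lattice has the isometry $\sigma[x,y]=[\sigma x,y]$ of order three. For $m\in M$, the vector
\[
\tau(m)=[0,3m]\in W(M)
\]
is fixed by $\sigma$ and has norm $3m^2$.

\begin{Lemma}\label{Lem:W}
\begin{enumerate}[(i)]
\item The lattice $W(M)$ is even, of rank $12+r$ and determinant $3^{6-r}\det M$. It has no roots.
\item If $m\notin 2M$, then every vector in $\tau(m)+2W(M)$ has norm greater than $6$.
\end{enumerate}
\end{Lemma}

\emph{Proof:} (i) For $[x,y]\in W(M)$, the integer $x^2+y^2$ is divisible by 2 and by 3. So $W(M)$ is even. It has index $3^6$ in $K\oplus M$, which gives the determinant
\[
3^{-(12+r)}\cdot 3^{12}\cdot 3^6\det M.
\]
A root would satisfy $x^2+y^2=6$. If $x$ and $y$ are both non-zero, then $x^2+y^2\geq 8$. If only $y$ vanishes, then $x\in\theta K$ and $x^2\geq 12$. If only $x$ vanishes, then $y\in 3M$ and $y^2\geq 36$.

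(ii) The vectors in question are $[2x,3m+2y]$ with $[x,y]\in W(M)$. The second entry is non-zero. If $x\neq 0$, the norm is at least $(16+4)/3>6$. If $x=0$, the second entry lies in $3M$, and the norm is at least 12. \qed

\section{Lattices without roots: Examples}
\label{s:ex}

We shall use three lattices $M$. They are given by the following Gram matrices:
\[
M_{364}=\begin{pmatrix}
4&-1&1&1&2\\
-1&4&1&1&0\\
1&1&4&1&2\\
1&1&1&4&0\\
2&0&2&0&4
\end{pmatrix},
\]
\[
M_{907}=\begin{pmatrix}
4&-1&1&1&2&2\\
-1&4&1&1&-2&0\\
1&1&4&1&1&0\\
1&1&1&4&0&0\\
2&-2&1&0&4&1\\
2&0&0&0&1&4
\end{pmatrix},\quad
M_{2347}=\begin{pmatrix}
4&-1&1&1&2&1\\
-1&4&1&1&-2&1\\
1&1&4&1&1&1\\
1&1&1&4&0&0\\
2&-2&1&0&4&1\\
1&1&1&0&1&8
\end{pmatrix}.
\]
In each case the first four basis vectors $e_1,\dots,e_4$ span the same lattice $\Lambda$, of determinant 165. The leading principal minors are as follows; in particular, the subscript of $M$ is its determinant.
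\[
\begin{array}{|c|l|c|c|}
\hline
M&\text{leading principal minors}&\text{rank }W(M)&\det W(M)\\
\hline\hline
M_{364}&4,\,15,\,50,\,165,\,364&17&1092\\
\hline
M_{907}&4,\,15,\,50,\,165,\,346,\,907&18&907\\
\hline
M_{2347}&4,\,15,\,50,\,165,\,346,\,2347&18&2347\\
\hline
\end{array}
\]
Each minor is more than twice the preceding one. So all Gram-Schmidt vectors have norm greater than 2, and the same then holds for all non-zero lattice vectors. The three determinants are $\equiv 1\bmod 3$. Hence section~\ref{s:glue} applies.

The discriminant group of $W(M)$ is cyclic in each case. Indeed, 907 and 2347 are prime. For $1092=4\cdot 3\cdot 7\cdot 13$, we use that for $p\neq 3$
\begin{equation}\label{eq:local}
W(M)\otimes\Z_p=(K\oplus M)(\tfrac13)\otimes\Z_p.
\end{equation}
At $p=2$, the sublattice $K\oplus\Lambda$ gives a unimodular summand of corank one.

\begin{Lemma}\label{Lem:basis}
Let $M$ be one of the three lattices. There are $m_1,\dots,m_r\in M$ which form a basis of $M/2M$ and have the following properties:
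\begin{enumerate}[(i)]
\item $m_i^2\equiv 2\bmod 4$ for all $i$;
\item the graph on $\{1,\dots,r\}$ which joins $i$ and $k$ when $(m_i,m_k)$ is odd, is connected.
\end{enumerate}
\end{Lemma}

\emph{Proof:} Take
\[
m_1=e_1+e_2,\quad m_2=e_1+e_3,\quad m_3=e_1+e_4,\quad m_4=e_1+e_2+e_3.
\]
These vectors have norms $6,10,10,14$ and span $\Lambda/2\Lambda$. The products of $m_3$ with $m_1,m_2,m_4$ are $5,7,7$.

The bilinear form is non-degenerate on $\Lambda/2\Lambda$. We can therefore complete our vectors to a basis of $M/2M$ by vectors $g_i$, $4<i\leq r$, with $(g_i,\Lambda)\subset 2\Z$. Put $m_i=g_i+e_1$ if $g_i^2\equiv 2\bmod 4$, and $m_i=g_i+m_1$ otherwise. Then $m_i^2\equiv 2\bmod 4$. Moreover $(m_i,m_3)$ is odd, since $(e_1,m_3)=(m_1,m_3)=5$. \qed

\section{Invariant bisections}
\label{s:bis}

The following proposition is the main step. It reduces our theorems to a question about fields of definition of N\'eron-Severi groups.

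\begin{Proposition}\label{Prop:main}
Let $M$ be one of the lattices of section~\ref{s:ex}, of rank $r$, and let $W=W(M)$. Let $L$ be a number field with $\sqrt{-3}\notin L$. Assume that there is a K3 surface $X/L$ with $\NS(X)\cong U\oplus W(-1)$ and trivial Galois action on $\NS(X)$. Then there is a non-isotrivial elliptic curve of rank at least $12+2r$ over a rational function field $L(s)$.
\end{Proposition}

By Lemma~\ref{Lem:fib}, $X$ has an elliptic fibration over $\PP^1_L$. Its generic fibre $E$ satisfies
\[
E(L(t))=E(\bar L(t))=W.
\]
We first realise $\sigma$ on $X$.

\begin{Lemma}\label{Lem:sigma}
The curve $E$ is not isotrivial. The isometry $\mathrm{id}_U\oplus\sigma$ of $\NS(X)$ is induced by an automorphism $\sigma$ of $X$ over $L$, which acts on the base with order three. Its two fixed points on the base form a closed point of degree two.
\end{Lemma}

\emph{Proof:} All singular fibres have type $I_1$ or $II$. If $E$ were isotrivial, then only type $II$ would occur, and $j(E)=0$. The resulting non-symplectic automorphism of order three would make $T(X)$ a hermitian lattice over the Eisenstein integers. For $r=5$ this is impossible because $T(X)$ has rank three. For $r=6$ it would force $3\mid\det T(X)$, which is false.

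An isometry of a cyclic discriminant form has order at most two. Hence $\mathrm{id}_U\oplus\sigma$ acts trivially on the discriminant group. Together with the identity on $T(X)$, it extends to a Hodge isometry of $H^2(X_\C,\Z)$. This isometry fixes the ample class $3f+o$. By the Torelli theorem it comes from a symplectic automorphism $\sigma$ of order three.

A symplectic automorphism is determined by its action on $\NS(X)$. Every conjugate of $\sigma$ over $L$ is symplectic and acts on $\NS(X)$ in the same way as $\sigma$. So $\sigma$ is defined over $L$.

The automorphism $\sigma$ preserves the fibration and the zero section. It acts non-trivially on the base, since $j(E)\neq 0$. Its derivative at a fixed point of the base is a primitive cube root of unity. As $\sqrt{-3}\notin L$, neither fixed point is $L$-rational. \qed

\emph{Proof of Proposition~\ref{Prop:main}:} Let $q\in L[t]$ be the irreducible quadratic polynomial that vanishes at the two fixed points. Take $m_1,\dots,m_r$ as in Lemma~\ref{Lem:basis}, and put $\tau_i=\tau(m_i)$. Then $\tau_i^2=3m_i^2\equiv 2\bmod 4$. By Lemmas~\ref{Lem:fib}, \ref{Lem:bis} and \ref{Lem:W}, the class $D_{\tau_i}$ is represented by a smooth bisection $R_i$ of genus zero, defined over $L$.

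The class of $R_i$ is fixed by $\sigma$, so $\sigma(R_i)=R_i$. Hence $\sigma$ permutes the two branch points of $R_i\to\PP^1$. Having order three, it fixes both. We conclude that
\[
L(R_i)=L\bigl(t,\sqrt{c_i\,q(t)}\bigr)\qquad\text{for some } c_i\in L^*.
\]

Next we compare the constants $c_i$. Assume that $(m_i,m_k)$ is odd. Then $(m_i-m_k)^2\equiv 2\bmod 4$, so by (\ref{eq:DD}) the number
\[
R_i\cdot R_k=\tfrac32(m_i-m_k)^2-2
\]
is odd. Thus $R_i\cap R_k$ contains a closed point whose residue field $L'$ has odd degree over $L$. Its image in $\PP^1$ also has odd degree, so it is not the branch point. Both double covers have an $L'$-rational point over this unramified point. Therefore $c_i/c_k$ is a square in $L'$, and hence in $L$.

The graph in Lemma~\ref{Lem:basis} is connected. So all the fields $L(R_i)$ are isomorphic over $L(t)$ to one quadratic extension $F$. We have also just seen that each $R_i$ has a point of odd degree. Hence $F$ is a rational function field $L(s)$.

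Denote the conjugation of $F/L(t)$ by a dash. By Lemma~\ref{Lem:bis}, the bisection $R_i$ gives a point
\[
P_i\in E(F)\qquad\text{with}\qquad P_i+P_i'=\tau_i.
\]
It remains to show that $P_1,\dots,P_r$ are independent modulo $W$. Since $E(L(t))$ is torsion-free, the two-division cubic of $E$ is irreducible over $L(t)$. It stays irreducible over $F$, so $E(F)$ has no two-torsion.

Suppose there were a non-trivial relation modulo $W$. We write it as $2^aQ\in W$, where $Q=\sum n_iP_i$ and not all $n_i$ are even. Then $2^a(Q-Q')=0$, so $Q=Q'$ lies in $W$. This gives
\[
\tau\Bigl(\sum n_im_i\Bigr)=Q+Q'\in 2W.
\]
As $\sum n_im_i\notin 2M$, this contradicts Lemma~\ref{Lem:W}~(ii). Hence $E(F)$ has rank at least $(12+r)+r$. \qed

\section{Singular K3 surfaces of prime discriminant}
\label{s:sing}

For $r=6$, Proposition~\ref{Prop:main} asks for a K3 surface with Picard rank 20 over $L$. By \cite[Theorem~2]{S}, the degree of $L$ is then at least the class number of the discriminant. For prime discriminants this bound is attained, by the argument given in \cite{S} for class number one.

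\begin{Lemma}\label{Lem:prime}
Let $p>3$ be a prime with $p\equiv 3\bmod 4$, and let $W$ be an even positive-definite lattice of rank $18$ and determinant $p$. Put $L_p=\Q\bigl(j(\frac{1+\sqrt{-p}}2)\bigr)$, a field of odd degree $h(-p)$. Then there is a K3 surface $X/L_p$ with $\NS(X)\cong U\oplus W(-1)$ and trivial Galois action on $\NS(X)$.
\end{Lemma}

\emph{Proof:} Let $C$ be an elliptic curve with invariant $j(\frac{1+\sqrt{-p}}2)$. Let $X$ be the singular K3 surface attached to $C\times C$ by the Shioda-Inose construction. It has discriminant $-p$. Inose's fibration on $X$ has a model over $L_p$ with fibres of type $II^*$ at $0$ and $\infty$ \cite{S-fields}. There is exactly one further reducible fibre, which has two components, and the geometric Mordell-Weil rank is one (cf.~\cite{S}).

All fibre components are Galois stable, and this remains true after any quadratic twist. The Galois group acts on the Mordell-Weil lattice through a character of order at most two. After twisting by this character, it acts trivially on $\NS(X)$.

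Both $\NS(X)$ and $U\oplus W(-1)$ are even lattices of signature $(1,19)$ with discriminant group $\Z/p\Z$. Milgram's formula distinguishes the two discriminant forms on this group by the signature. So the two lattices have the same discriminant form. They are isometric by \cite[Cor.~1.13.3]{N}. \qed

\emph{Proof of Theorem~\ref{thm:cubic}:} The reduced forms of discriminant $-907$ are $(1,1,227)$ and $(13,\pm 9,19)$. Thus $h(-907)=3$, and $L_{907}$ is the cubic field of discriminant $-907$. Apply Lemma~\ref{Lem:prime} to $W(M_{907})$. Then (i) follows from Lemma~\ref{Lem:fib}, and (ii) from Proposition~\ref{Prop:main}. \qed

The reduced forms of discriminant $-2347$ are $(1,1,587)$, $(17,\pm 13,37)$ and $(19,\pm 3,31)$. So the same proof, applied to $W(M_{2347})$, gives the following.

\begin{Corollary}\label{Cor:5}
Over the quintic field $L=L_{2347}$, there is a non-isotrivial elliptic curve of rank at least $24$ over $L(t)$.
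\end{Corollary}

\section{A Shimura curve of genus three}
\label{s:shim}

From now on, let $W=W(M_{364})$ and $N=U\oplus W(-1)$. By a \emph{$W$-surface} we mean an elliptic K3 surface with zero section and geometrically irreducible fibres, together with an isometric embedding of $W$ into its Mordell-Weil lattice.

Such an embedding is primitive. Indeed, a proper even overlattice of $W$ would have rank 17 and determinant 273, whereas an even lattice of odd rank has even determinant.

Since its discriminant group is cyclic, $N$ has a primitive embedding into the K3 lattice, unique up to isometry \cite[Thm.~1.14.4]{N}. Let $T$ be its orthogonal complement. Then $T$ has signature $(2,1)$, determinant $-1092$ and the same discriminant form as $W$. Let $\Omega\cong\C\setminus\R$ be the period domain of $T$. Let $\Gamma\subset O(T)$ be the subgroup acting trivially on $T^*/T$. It acts faithfully on $\Omega$, because $-1\notin\Gamma$.

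On a $W$-surface, the class $3f+o\in N$ is ample. The Torelli theorem therefore shows that a complex $W$-surface is determined by its period in $\Gamma\backslash\Omega$, and that its automorphism group is the stabiliser of the period in $\Gamma$.

By the surjectivity of the period map, a point of $\Gamma\backslash\Omega$ comes from a $W$-surface unless it is orthogonal to a vector of square $-2$ in $U^\perp$. The projection of such a vector to $T^*$ has norm in $[-2,0)$. Vectors of $T^*$ with these norms fall into finitely many $\Gamma$-orbits. So only finitely many points are missed.

We now identify $\Gamma\backslash\Omega$, following the pattern of \cite{E1}, \cite{E2}. Let $X_0^6(91)$ be the Shimura curve of an Eichler order of level 91 in the quaternion algebra of discriminant 6. We denote its Atkin-Lehner involutions by $w_m$, for $m\mid 546$.

\begin{Lemma}\label{Lem:shim}
As a complex curve, $\Gamma\backslash\Omega\cong X_0^6(91)/\langle w_{546}\rangle$.
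\end{Lemma}

\emph{Proof:} We use the correspondence between ternary quadratic forms and quaternion orders \cite[Ch.~22]{V}. The even Clifford algebra $\OO$ of $T$ is an order of reduced discriminant 546 in an indefinite quaternion algebra $B$. The lattice $T$ is identified with the elements of trace zero in the dual of $\OO$ under the reduced trace, with
\begin{equation}\label{eq:nrd}
\tfrac12v^2=-546\,\nrd(v).
\end{equation}
The group $SO(T)$ is the normaliser of $\OO$ in $B^*$ modulo $\Q^*$, acting by conjugation. The algebra $B$ is ramified exactly at those primes $p\mid 546$ where $T$ is anisotropic.

An even $\Z_p$-lattice is determined by its rank, determinant and discriminant form \cite[Cor.~1.9.3]{N}. Hence $T\otimes\Z_p$ is obtained from $W\otimes\Z_p$ by splitting off $U^7$. For $p=2,7,13$, equation (\ref{eq:local}) shows that $W\otimes\Z_p$ has a unimodular summand of rank 16, whose determinant is 165 up to squares.

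Now 165 is a square modulo 7 and modulo 13. At these primes the summand is $U^8$, so $T$ is isotropic. As $165\equiv 5\bmod 8$, the summand at 2 is $U^7\oplus A_2$. So the quadratic form on $T\otimes\Z_2$ is $x^2+xy+y^2+2uz^2$ with a unit $u$, which is anisotropic. The number of ramified primes is even, so $B$ has discriminant 6. Since 546 is squarefree, $\OO$ is an Eichler order of level 91.

We claim that an element $b$ of the normaliser acts on the $p$-part of $T^*/T$ by the sign $(-1)^{\ord_p\nrd(b)}$, for each $p\mid 546$. The group $O(T\otimes\Z_p)$ is generated by reflections. This holds for any lattice when $p$ is odd. It holds for $p=2$ because $T\otimes\Z_2$ is the unique maximal even lattice in an anisotropic space.

It therefore suffices to consider $-\rho_v$, where $\rho_v\in O(T\otimes\Z_p)$ is the reflection in a primitive vector $v$. This map is conjugation by $v$, and $\ord_p(v^2/2)$ is 0 or 1. In the first case $\rho_v$ acts as $+1$ on the local discriminant group, and $\ord_p\nrd(v)$ is odd by (\ref{eq:nrd}). In the second case $\rho_v$ acts as $-1$, and $\ord_p\nrd(v)$ is even. This proves the claim.

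Finally, $O(T)=\{\pm1\}\times SO(T)$, and $-1$ acts trivially on $\Omega$. So $\Gamma$ acts through those elements of $SO(T)$ whose four signs agree. They form the group generated by the image of $\OO^*$ and by $w_{546}$. \qed

\begin{Lemma}\label{Lem:hyp}
The curve $\Gamma\backslash\Omega$ is hyperelliptic of genus three.
\end{Lemma}

\emph{Proof:} We use the formulae for the genus and for the fixed points of $w_m$ in \cite{O}. The curve $X_0^6(91)$ has no elliptic points of order two and eight of order three. Its genus is
\[
1+\frac{(2-1)(3-1)(7+1)(13+1)}{12}-\frac83=17.
\]
For $m>3$ with $m\not\equiv 3\bmod 4$, the number of fixed points of $w_m$ is
\[
h(-4m)\prod_{p\mid 6}\left(1-\Bigl(\frac{-4m}p\Bigr)\right)\prod_{p\mid 91}\left(1+\Bigl(\frac{-4m}p\Bigr)\right).
\]
We have $h(-2184)=24$, $h(-52)=2$ and $h(-168)=4$. So $w_{546}$, $w_{13}$ and $w_{42}$ have 24, 8 and 8 fixed points respectively. Let $g$ be the genus of the quotient by $w_{546}$, and $g_0$ that of the quotient by $\{1,w_{13},w_{42},w_{546}\}$. The Hurwitz formula gives
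\[
32=2(2g-2)+24,\qquad 32=4(2g_0-2)+40.
\]
Thus $g=3$ and $g_0=0$. \qed

\section{K3 surfaces with Picard rank 19 over quadratic fields}
\label{s:quad}

We need a model of $\Gamma\backslash\Omega$ over $\Q$ which is compatible with $W$-surfaces. We construct it directly, so that no comparison with the canonical model is required.

\begin{Lemma}\label{Lem:model}
There is a smooth projective curve $Y/\Q$ with $Y_\C\cong\Gamma\backslash\Omega$, and a dense open subset $Y^0\subset Y$, with the following properties for every number field $L\subset\C$.
\begin{enumerate}[(i)]
\item A point of $Y^0(\C)$ is $L$-rational if and only if it is the period of a $W$-surface over $L$.
\item For each $n$, only finitely many points of $Y^0$ of degree at most $n$ correspond to surfaces of geometric Picard number $20$.
\end{enumerate}
\end{Lemma}

\emph{Proof:} Consider smooth Weierstrass surfaces $y^2=x^3+Ax+B$, with binary forms $A,B$ of degrees 8 and 12, together with 17 sections whose height matrix is a fixed Gram matrix of $W$. These are parametrised by a reduced scheme $Z$ of finite type over $\Q$. The connected group $GL_2\times\mathbb G_m$ acts on $Z$, and its geometric orbits are the isomorphism classes of $W$-surfaces.

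The period map $Z_\C\to\Gamma\backslash\Omega$ is algebraic by Borel's theorem, and its non-empty fibres are the orbits. It follows that exactly one irreducible component of $Z_\C$ contains infinitely many orbits. This component is thus defined over $\Q$. By Rosenlicht's theorem, a dense invariant open subset of it has a geometric quotient $Y^0$ over $\Q$.

The induced morphism $Y^0_\C\to\Gamma\backslash\Omega$ is injective and dominant, hence birational. After shrinking $Y^0$, it is an open immersion whose image avoids the points with non-trivial stabiliser in $\Gamma$. Let $Y$ be the smooth compactification of $Y^0$.

By construction, a point of $Y^0$ is $L$-rational if and only if the corresponding $W$-surface is isomorphic to all its conjugates over $L$. This $W$-surface has no non-trivial automorphisms, so the isomorphisms satisfy the cocycle condition. The descent datum is effective since the surface is projective. This proves (i).

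By \v Safarevi\v c's finiteness theorem (see \cite{S}), only finitely many complex K3 surfaces of Picard number 20 have a model over a field of degree at most $n$. Their periods are orthogonal to vectors of bounded negative norm in $T$. These fall into finitely many $\Gamma$-orbits, which proves (ii). \qed

By Lemma~\ref{Lem:hyp}, the canonical map exhibits $Y$ as a double cover of a conic over $\Q$. We use singular K3 surfaces once more to show that this conic has a rational point.

\begin{Lemma}\label{Lem:odd}
The curve $Y$ has a closed point of odd degree. In particular $Y(\R)\neq\emptyset$, and there is a morphism $Y\to\PP^1$ of degree two over $\Q$.
\end{Lemma}

\emph{Proof:} Let $p\equiv 19\bmod 24$ be a prime such that $-p$ is a square modulo 7 and modulo 13. There are infinitely many such primes. In $\Q(\sqrt{-p})$, the primes 2 and 3 are inert, while 7 and 13 split. Hence its ring of integers $\Z[\alpha]$ embeds optimally into $\OO$ \cite[Ch.~30]{V}.

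The class of $\alpha$ is a primitive vector of $\OO/\Z=T^*$. By (\ref{eq:nrd}), it has norm $-p/1092$. So its orthogonal complement in $T$ is positive-definite of determinant $p$. This defines a point of $\Gamma\backslash\Omega$ whose K3 surface is singular of discriminant $-p$.

For large $p$, this point comes from a $W$-surface. Its Mordell-Weil lattice $W_p\supset W$ has rank 18, determinant $p$ and no roots. Applying Lemmas~\ref{Lem:prime} and \ref{Lem:fib} to $W_p$, we obtain a $W$-surface of discriminant $-p$ over $L_p$. Different primes give different periods. Hence for large $p$ the period lies in $Y^0(L_p)$, and $L_p$ has odd degree.

A number field of odd degree has a real place, and a conic with a point of odd degree is $\PP^1$. This gives the remaining claims. \qed

\emph{Proof of Theorem~\ref{thm:quad}:} Let $Y\to\PP^1$ be the double cover of Lemma~\ref{Lem:odd}. The image of $Y(\R)$ contains an interval. Above its rational points we find infinitely many points of $Y$, each defined over $\Q$ or over a real quadratic field. By Faltings' theorem, each field accounts for only finitely many of them.

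By Lemma~\ref{Lem:model}, there are thus infinitely many real quadratic fields $L$ which carry a $W$-surface $X$ of geometric Picard number 19. For such a surface, $\NS(X)=N$ is generated by the fibre class and by sections defined over $L$. So Proposition~\ref{Prop:main} applies with $r=5$. \qed

\section{Number fields of arbitrary degree}
\label{s:gen}

\emph{Proof of Theorem~\ref{thm:all}:} We first find a field $L$ of degree $n$ and a non-isotrivial curve $E/L(t)$ of rank at least 22. For even $n$, we take an extension of a field from Theorem~\ref{thm:quad}. For $n=3$ and $n=5$, we use Theorem~\ref{thm:cubic} and Corollary~\ref{Cor:5}.

Let $n\geq 7$ be odd. By Lemma~\ref{Lem:odd}, the curve $Y$ has a divisor of degree $n$ over $\Q$. Since $Y$ has genus three, its linear system has no base points. So there is a morphism $Y\to\PP^1$ of degree $n$ over $\Q$. Hilbert's irreducibility theorem gives infinitely many points of degree $n$ on $Y$. Their residue fields do not contain $\sqrt{-3}$, so Lemma~\ref{Lem:model} and Proposition~\ref{Prop:main} provide $L$ and $E$.

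By Silverman's specialisation theorem \cite[Thm.~C]{Si}, the fibre $E_a$ has rank at least 22 over $L$ for all but finitely many $a\in L$. Let $j\in L(t)$ be the invariant of $E$, and let $\gamma_1,\dots,\gamma_n$ be the embeddings of $L$ into $\C$. The value $j(a)$ fails to generate $L$ only if
\[
j^{\gamma_i}(\gamma_i a)=j^{\gamma_k}(\gamma_k a)\qquad\text{for some } i\neq k.
\]
As $j$ is not constant, this confines $(\gamma_1a,\dots,\gamma_na)$ to a proper Zariski closed subset of $\C^n$. But the image of $L$ is Zariski dense in $\C^n$. So $\Q(j(a))=L$ for infinitely many $a\in L$, and these give infinitely many values $j(a)$. \qed

\begin{Remark}\label{Rem:Q}
Over $\Q$, the construction with $r=6$ is ruled out by Elkies' theorem that Mordell-Weil rank $18$ does not occur. For $r=5$, one would need a rational point of Picard number $19$ on $Y^0$, or on the analogous curve for another suitable lattice $M$. We know of no such point. A single one would disprove the prediction of \cite{PPVW} over $\Q$.
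\end{Remark}

\end{document}
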